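\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\1}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Pole orders and the regularity of\\[3pt]
rational vertex operator algebras}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A vertex operator algebra is rational if its admissible modules are completely
reducible. The standard examples are the affine algebras $L(l,0)$ of positive
integral level, the Virasoro minimal models $L(c_{p,q},0)$, the moonshine module
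$V^\natural$, and the algebras $V_L$ of positive definite even lattices. Dong, Li
and Mason \cite{DLM1} proved that all of them are {\em regular}: every weak module,
with no grading assumed, is a direct sum of simple ordinary modules. They also
proved, for an even lattice $L$ of any signature, that every weak $V_L$-module is a
direct sum of simple modules $V_{L+\lambda}$ with $\lambda$ in the dual lattice.

The proof in \cite{DLM1} finds a lowest weight vector by separate arguments in the
affine, Virasoro and lattice cases, and then has to split extensions. Abe, Buhl and
Dong \cite{ABD} gave a uniform treatment by showing that a rational $C_2$-cofinite
vertex operator algebra of CFT type is regular. Their proof rests on Buhl's spanning
set for weak modules \cite{Bu}, which builds on \cite{GN}. The shortest version known
to us is Miyamoto's \cite[Lemma 2.4 and Theorem 2.7]{M}. It straightens arbitrary
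products of modes by a minimal counterexample argument in a triply indexed
filtration, and then uses Zhu's algebra and the generalized eigenspaces of $L(0)$.
Another approach, through Poisson current algebras, is in \cite{MNT}.

In this paper we prove the theorem of Dong, Li and Mason in full without
straightening any products of modes. We attach one number to a vector $u$, its
{\em slope}, which bounds the order of the pole of $Y(a,z)u$ by a multiple of
$\wt a+1$. One substitution in the Jacobi identity shows that this bound need only be
checked on representatives of $V/C_2(V)$. A second shows that the coefficients which
attain the bound have smaller slope. Induction on the slope then presents every
cyclic weak module as a quotient of an admissible one, and regularity is immediate.
No Zhu algebra or extension argument is needed. Lattices of arbitrary signature are
reduced to the positive definite case by adjoining one vector of large norm.

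The general criterion obtained here (Theorem \ref{general}) is known from \cite{ABD}
and \cite{M}; our contribution is its proof. Lowering a pole by passing to a leading
coefficient is an idea from the case-by-case arguments of \cite{DLM1}. The first half
of Lemma \ref{poles} is modelled on the description of lowest weight vectors by
generators, as in \cite[Lemma 4.2]{ABD}. The slope is an analogue of the Moy--Prasad
depth, which is used for affine vertex algebras in \cite{CK}. Dong and Yu \cite{DY}
studied regularity by covering weak modules with $\Z$-graded ones. The
$C_2$-cofiniteness of the examples is known (\cite{Z}, \cite{DLM3}), but we include
the short verifications. The use of the Heisenberg vacuum space for lattices goes
back to \cite{D1}. As in \cite{DLM1}, the rationality of the examples is taken from
the earlier literature.

Section 2 contains the definitions and the facts about the examples that we quote. In
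Section 3 we prove the general criterion and apply it to $L(l,0)$, $L(c_{p,q},0)$,
$V^\natural$ and $V_L$ in turn (Theorems \ref{affine} and \ref{virasoro}, Corollary
\ref{moonshine} and Theorem \ref{lattice}).

\section{Rational vertex operator algebras}

We refer to \cite{FLM} and \cite{LL} for the basic theory. A {\em weak module} for a
vertex algebra $V$ is a vector space $M$ with operators $a_n$ ($a\in V$, $n\in\Z$),
linear in $a$, such that $a_nu=0$ for $n\gg0$ for each $a\in V$ and $u\in M$, such
that $\1_n=\delta_{n,-1}$, and such that the Jacobi identity
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom pi(a_{n+i}b)_{p+m-i}
=\sum_{i\ge0}(-1)^i\binom ni\bigl(a_{p+n-i}b_{m+i}-(-1)^nb_{m+n-i}a_{p+i}\bigr)
\end{equation}
holds for $a,b\in V$ and $p,m,n\in\Z$. We write $Y(a,z)=\sum_n a_nz^{-n-1}$. When $V$
has a Virasoro element, the $L(-1)$-derivative property is the case $b=\1$, $n=-2$,
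$m=0$ of (\ref{jacobi}), and the Virasoro relations then follow from the case $n=0$.
Thus a weak module restricts to a weak module for any vertex subalgebra, whatever
its Virasoro element.

We shall use (\ref{jacobi}) in the following form: {\em if $a_ku=0$ for all
$k\ge p$, then}
\begin{equation}\label{key}
\sum_{i\ge0}\binom pi(a_{n+i}b)_{p+m-i}\,u
=\sum_{i\ge0}(-1)^i\binom ni a_{p+n-i}b_{m+i}\,u .
\end{equation}
A first consequence is a standard fact (see \cite[\S4.5]{LL}).

\begin{lem}\label{cyclic}
The submodule $V\cdot u$ generated by $u$ is spanned by the vectors $c_ju$ with
$c\in V$ and $j\in\Z$.
\end{lem}

\begin{proof}
Let $U$ be their span, and fix $a$, $b$ and $p$ as in (\ref{key}). The left side of
(\ref{key}) lies in $U$. Descending induction on $m$, starting where $b_mu$ has
become zero, gives $a_{p+n}b_mu\in U$ for all $m,n$.
\end{proof}

\begin{de}
Let $V$ be a vertex operator algebra. A weak module is {\em $\Z$-graded} if
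$M=\bigoplus_{d\in\Z}M(d)$, where $a_n$ has degree $\wt a-n-1$ for homogeneous $a$.
It is {\em admissible} if it has such a grading with $M(d)=0$ for $d<0$. It is
{\em ordinary} if it is the direct sum of finite-dimensional $L(0)$-eigenspaces
$M_h$, with $M_{h+n}=0$ for each $h$ and all integers $n\ll0$. We call $V$
{\em rational} if every admissible module is a direct sum of simple ordinary modules.
\end{de}

By \cite[Theorem 8.1]{DLM2}, it is equivalent to ask for a direct sum of simple
admissible modules. A weak submodule of an ordinary module is $L(0)$-stable, hence
ordinary. So a simple ordinary module is also simple as a weak module.

Here are the examples, with the facts that we need. The vertex operator algebras
among them have no negative weights.

\medskip
(1) Let $\g$ be a finite-dimensional simple Lie algebra and $l$ a positive integer.
The vertex operator algebra $L(l,0)$ is rational (\cite{FZ}, \cite{L1}). Its weight
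one space is $\g$, and it is spanned by the vectors $x^1_{-n_1}\cdots x^r_{-n_r}\1$
with $x^i\in\g$ and $n_i\ge1$. A highest root vector $e$ satisfies
$(e_{-1})^{l+1}\1=0$. For $y\in\g$, the automorphism $\exp(y_0)$ acts on $\g$ as
$\exp(\operatorname{ad}y)$.

\medskip
(2) Let $c_{p,q}=1-6(p-q)^2/pq$, with $p,q\ge2$ coprime. The vertex operator algebra
$L(c_{p,q},0)$ is rational (\cite{DMZ}, \cite{W}). It is spanned by the monomials
$L(-n_1)\cdots L(-n_r)\1$ with $n_1\ge\cdots\ge n_r\ge2$, where
$L(-n)=\omega_{1-n}$. The singular vector in the vacuum module expresses
$L(-2)^k\1$, $k=(p-1)(q-1)/2$, as a linear combination of monomials with $n_1\ge3$
(\cite{FF}, \cite{W}). For $c_{3,4}=\frac12$ the simple modules have lowest weights
$0$, $\frac12$ and $\frac1{16}$.

\medskip
(3) The moonshine module $V^\natural$ is rational \cite{D2}. It contains
$L(\frac12,0)^{\otimes48}$ as a subalgebra with the same Virasoro element \cite{DMZ}.

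\medskip
(4) Let $L$ be an even lattice, as usual nondegenerate and of finite rank. Let $L'$
be its dual and $\h=\C\otimes L$. The vertex algebra $V_L=M(1)\otimes\C[L]$ is
constructed in \cite{B} and \cite{FLM}; see also \cite[\S\S6.4, 6.5]{LL}. The
subalgebra $M(1)$ is generated by the vectors $h(-1)\1$, $h\in\h$, whose modes
satisfy $[h(m),h'(n)]=m(h,h')\delta_{m+n,0}$. The operator $h(0)$ acts on
$M(1)\otimes e^\alpha$ as $(h,\alpha)$, and
\begin{equation}\label{vertex}
Y(e^\alpha,z)e^\beta=\pm z^{(\alpha,\beta)}
\exp\Bigl(\sum_{n>0}\frac{\alpha(-n)}{n}z^n\Bigr)e^{\alpha+\beta}.
\end{equation}
A nondegenerate sublattice gives a vertex subalgebra, and an orthogonal sum gives a
tensor product. For $\lambda\in L'$, the space
$V_{L+\lambda}=M(1)\otimes\C[L+\lambda]$ is a simple weak $V_L$-module, in which
$h(n)e^\mu=\delta_{n,0}(h,\mu)e^\mu$ for $n\ge0$ and $\mu\in L+\lambda$. If $L$ is
positive definite, then $V_L$ is a rational vertex operator algebra and its simple
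ordinary modules are the $V_{L+\lambda}$ \cite{D1}.

\section{Regular vertex operator algebras}

\begin{de}
A vertex operator algebra $V$ is {\em regular} if every weak module is a direct sum
of simple ordinary modules. It is {\em $C_2$-cofinite} if the span $C_2(V)$ of the
vectors $a_{-2}b$ has finite codimension.
\end{de}

Up to and including Theorem \ref{general}, we assume that $V=\bigoplus_{n\ge0}V_n$ is
$C_2$-cofinite. Fix a finite set $X$ of homogeneous vectors spanning $V$ modulo
$C_2(V)$. For homogeneous $a$ put $|a|=\wt a+1\ge1$. Then
\begin{equation}\label{size}
|a_nb|=|a|+|b|-n-2,
\end{equation}
so that $|\cdot|$ is additive for the product $a_{-2}b$.

Let $u$ be a vector in a weak module, and note that $a_{j-1}u$ is the coefficient of
$z^{-j}$ in $Y(a,z)u$. Define the {\em slope} of $u$ by
\[
s(u)=\max\Bigl(\{1\}\cup
\Bigl\{\frac{j}{|x|}\;:\;x\in X,\ j\in\Z,\ x_{j-1}u\ne0\Bigr\}\Bigr).
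\]
Slopes are positive integral multiples of $1/\prod_{x\in X}|x|$, so we may use
induction on them.

\begin{lem}\label{poles}
Let $s=s(u)$, let $a,b,c\in V$ be homogeneous, and let $j,p,q\in\Z$.

{\rm(i)} If $j>s|c|$, then $c_{j-1}u=0$.

{\rm(ii)} If $p\ge s|a|$ and $q\ge s|b|$, then $a_{p-1}b_{q-1}u=0$.
\end{lem}

\begin{proof}
(i) We use induction on $|c|$. The assertion holds for $c\in X$ by definition. By
linearity we may therefore assume that $c=a_{-2}b$ with $a,b$ homogeneous. As
$|c|=|a|+|b|$, the assertion holds for $a$ and $b$. Hence (\ref{key}) applies with
$p=\lfloor s|a|\rfloor$, $n=-2$ and $m=j-p-1$. Its right side vanishes because
$j-p>s|b|$. Thus
\[
c_{j-1}u=-\sum_{i\ge1}\binom pi(a_{i-2}b)_{j-i-1}u .
\]
Each term vanishes by induction, since $|a_{i-2}b|=|c|-i$ and $j-i>s(|c|-i)$.

(ii) By (i), we may apply (\ref{key}) with $n=-1$ and $m=q-1$, and only the term
$i=0$ survives on the right. Thus
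\[
a_{p-1}b_{q-1}u=\sum_{i\ge0}\binom pi(a_{i-1}b)_{p+q-i-1}u .
\]
Each term vanishes by (i), since $p+q-i>s(|a|+|b|-i-1)=s|a_{i-1}b|$.
\end{proof}

\begin{prop}\label{bounded}
If $u$ is a homogeneous vector in a $\Z$-graded weak module $M$, then the grading of
$V\cdot u$ is bounded below.
\end{prop}

\begin{proof}
We use induction on $s=s(u)$, for all $M$ at once. Suppose that $s=1$. By Lemma
\ref{poles}(i), $c_{j-1}u\ne0$ forces $j\le\wt c+1$, so that $c_{j-1}$ has degree
$\wt c-j\ge-1$. Lemma \ref{cyclic} gives the result.

Suppose that $s>1$. Let $K\subseteq V\cdot u$ be the submodule generated by the
finitely many homogeneous vectors
\[
x_{s|x|-1}u\qquad(x\in X,\ s|x|\in\Z).
\]
By Lemma \ref{poles}(ii) each of them has slope less than $s$, so $K$ is bounded
below. By the choice of $K$, the image of $u$ in $M/K$ also has slope less than $s$,
so $(V\cdot u)/K$ is bounded below. Hence so is $V\cdot u$.
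\end{proof}

\begin{thm}\label{general}
Let $V=\bigoplus_{n\ge0}V_n$ be $C_2$-cofinite. Then every weak module generated by
one vector is a quotient of an admissible module. If $V$ is also rational, then it is
regular.
\end{thm}

\begin{proof}
Let $M$ be a weak module and $u\in M$. Grade $M\otimes\C[t,t^{-1}]$ by powers of $t$,
and let $a_n$ act on it as $a_n\otimes t^{\wt a-n-1}$. For homogeneous $a,b$ all
terms of (\ref{jacobi}) have the same degree, so this is a $\Z$-graded weak module.
By Proposition \ref{bounded}, $V\cdot(u\otimes1)$ is admissible after a shift of
degree. Setting $t=1$ maps it onto $V\cdot u$.

If $V$ is rational, it follows that each $V\cdot u$ is a sum of simple ordinary
modules. Then $M$ is a sum, and hence a direct sum, of such modules.
\end{proof}

We turn to the examples. Recall from \cite[\S4.4]{Z} that $C_2(V)$ contains $a_{-n}b$
for all $n\ge2$, and that $R=V/C_2(V)$ is a commutative associative algebra with
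product $\bar a\,\bar b=\overline{a_{-1}b}$. So if all $n_i\ge1$, the image of
$a^1_{-n_1}\cdots a^r_{-n_r}b$ in $R$ is $\bar a^1\cdots\bar a^r\,\bar b$ when every
$n_i=1$, and is zero otherwise.

\begin{thm}\label{affine}
For every positive integer $l$, $L(l,0)$ is regular.
\end{thm}

\begin{proof}
The algebra $R$ is generated by the image of $\g$. The elements of $\g$ with
nilpotent image form a subspace, since $R$ is commutative. This subspace is stable
under every $\exp(\operatorname{ad}y)$, so it is an ideal of $\g$. It contains $e$,
so it equals $\g$. Thus $\dim R<\infty$, and Theorem \ref{general} applies.
\end{proof}

\begin{thm}\label{virasoro}
For all coprime $p,q\ge2$, $L(c_{p,q},0)$ is regular.
\end{thm}

\begin{proof}
The algebra $R$ is generated by $\bar\omega$, and the relation in example (2) gives
$\bar\omega^k=0$. Again Theorem \ref{general} applies.
\end{proof}

The next deduction is essentially the one made in \cite{DLM1}.

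\begin{coro}\label{moonshine}
The moonshine module $V^\natural$ is regular.
\end{coro}

\begin{proof}
On a weak module $M$ we have $L(0)=L_1(0)+\cdots+L_{48}(0)$, where the commuting
operators $L_i(0)$ come from the $48$ copies of $L(\frac12,0)$. By Theorem
\ref{virasoro}, each is diagonalizable with nonnegative eigenvalues. Hence so is
$L(0)$. Let $M(d)$ be the sum of its eigenspaces with eigenvalue in $[d,d+1)$. This
grading makes $M$ admissible, and $V^\natural$ is rational.
\end{proof}

\begin{thm}\label{lattice}
Let $L$ be an even lattice. Every weak $V_L$-module is a direct sum of simple modules
$V_{L+\lambda}$ with $\lambda\in L'$. If $L$ is positive definite, then $V_L$ is
regular.
\end{thm}

\begin{proof}
Fix a basis $\alpha_1,\dots,\alpha_r$ of $L$. We first treat positive definite $L$
(Claim 1), and then deduce the general case.

\medskip\noindent
{\bf Claim 1:} {\em The theorem holds if $L$ is positive definite.}

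By Theorem \ref{general} and example (4), it is enough to show that $\dim R<\infty$.
Write $\bar\alpha$ for the image of $\alpha(-1)\1$. Then $R$ is spanned by the
products of monomials in the $\bar\alpha_i$ with images of the vectors $e^\gamma$,
$\gamma\in L$. The coefficients of positive powers of $z$ in (\ref{vertex}) lie in
$C_2(V_L)$. For $\beta=-\alpha$, the coefficient of $z$ gives
$\bar\alpha^{(\alpha,\alpha)+1}=0$. For $\beta=\gamma-\alpha$, the lowest coefficient
gives $e^\gamma\in C_2(V_L)$ whenever $(\alpha,\gamma)>(\alpha,\alpha)$. Taking
$\alpha=\pm\alpha_i$, we see that each $\bar\alpha_i$ is nilpotent and that only
finitely many $e^\gamma$ have nonzero image.

\medskip
Now let $L$ be arbitrary, and let $M$ be any weak $V_L$-module.

\medskip\noindent
{\bf Claim 2:} {\em For $\alpha\in L$, the operators $\alpha(n)$ with $n>0$ are
locally nilpotent on $M$, and $\alpha(0)$ is diagonalizable with integral
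eigenvalues.}

Choose a positive definite even lattice $\Z\gamma$ such that $\beta=\alpha+\gamma$
has positive norm in the orthogonal sum $L\oplus\Z\gamma$. Then
$M\otimes V_{\Z\gamma}$ is a weak module for $V_L\otimes V_{\Z\gamma}$, and hence for
its subalgebra $V_{\Z\beta}$. By Claim 1 it is a direct sum of modules
$V_{\Z\beta+\mu}$ with $(\beta,\mu)\in\Z$. So the operators $\beta(n)$, $n\ge0$, have
the asserted properties on it. Finally, $\beta(n)(u\otimes\1)=\alpha(n)u\otimes\1$
for $u\in M$ and $n\ge0$.

\medskip
Say that $v$ has {\em charge} $\lambda$ if $h(0)v=(h,\lambda)v$ for all $h\in\h$, and
that $v$ is a {\em vacuum vector} if $h(n)v=0$ for all $h\in\h$ and $n>0$. By Claim 2,
$M$ is graded by charges in $L'$.

The $\alpha_i(n)$ with $n>0$ commute and are locally nilpotent, and all but finitely
many of them kill a given vector. Hence each vector is killed by all sufficiently
long products of them. The algebraic Stone--von Neumann theorem
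\cite[Lemma 9.13]{K} states that a module with this property, for the Heisenberg
algebra spanned by the identity and the $h(n)$ with $n\ne0$, is a direct sum of
irreducible Fock modules, and that every nonzero vacuum vector generates such a Fock
module. The vacuum vectors form an $\h(0)$-stable subspace. So $M$ is generated by
vacuum vectors with charges in $L'$.

\medskip\noindent
{\bf Claim 3:} {\em A nonzero vacuum vector $v\in M$ of charge $\lambda$ generates a
simple $V_L$-module.}

The modes of $M(1)\otimes e^\alpha$ shift charges by $\alpha$. By Lemma \ref{cyclic},
the charges in $V_L\cdot v$ therefore lie in $L+\lambda$, and its subspace of charge
$\lambda$ is the irreducible Fock module $F=M(1)\cdot v$. A nonzero submodule $N$ of
$V_L\cdot v$ contains a vector $u\ne0$ of some charge $\lambda+\alpha$. Apply
(\ref{key}) with $a=e^\alpha$, $b=e^{-\alpha}$, $n=(\alpha,\alpha)-1$, $p$ large and
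$m=-p-1$. By (\ref{vertex}), $a_nb=\pm\1$ and $a_{n+i}b=0$ for $i>0$, so the left
side is $\pm u$. Hence some $b_ju$ is nonzero. This vector lies in $N\cap F$, so
$F\subseteq N$ and $N=V_L\cdot v$.

\medskip
Finally, apply Claim 3 to the vector $(v,e^\lambda)$ in $M\oplus V_{L+\lambda}$. It
generates a simple module which projects onto both $V_L\cdot v$ and $V_{L+\lambda}$,
so these two are isomorphic. Thus $M$ is a sum, and hence a direct sum, of modules
$V_{L+\lambda}$.
\end{proof}

Dong, Li and Mason also conjectured that every rational vertex operator algebra is
regular. Since regularity implies $C_2$-cofiniteness \cite{L2}, for algebras without
negative weights this amounts to removing the hypothesis of $C_2$-cofiniteness from
the last assertion of Theorem \ref{general}. Our argument needs the finite set $X$
and does not address that question; see \cite{SY} for recent partial results.

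\begin{thebibliography}{DLM3}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and
$C_2$-cofiniteness, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004), 3391--3402.

\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster,
{\em Proc. Natl. Acad. Sci. USA} {\bf 83} (1986), 3068--3071.

\bibitem[Bu]{Bu} G. Buhl, A spanning set for VOA modules, {\em J. Algebra} {\bf 254}
(2002), 125--151.

\bibitem[CK]{CK} T.-H. Chen and M. Kamgarpour, Preservation of depth in local
geometric Langlands correspondence, arXiv:1404.0598.

\bibitem[D1]{D1} C. Dong, Vertex algebras associated with even lattices,
{\em J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[D2]{D2} C. Dong, Representations of the moonshine module vertex operator
algebra, {\em Contemp. Math.} {\bf 175} (1994), 27--36.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex
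operator algebras, {\em Adv. Math.} {\bf 132} (1997), 148--166; arXiv:q-alg/9508018.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Twisted representations of vertex
operator algebras, {\em Math. Ann.} {\bf 310} (1998), 571--600.

\bibitem[DLM3]{DLM3} C. Dong, H. Li and G. Mason, Modular-invariance of trace
functions in orbifold theory and generalized moonshine, {\em Comm. Math. Phys.}
{\bf 214} (2000), 1--56.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro
algebra and the moonshine module, {\em Proc. Sympos. Pure Math.} {\bf 56}, Part 2
(1994), 295--316.

\bibitem[DY]{DY} C. Dong and N. Yu, $\Z$-graded weak modules and regularity,
arXiv:1104.2369.

\bibitem[FF]{FF} B. Feigin and D. Fuchs, Verma modules over the Virasoro algebra,
{\em Lecture Notes in Math.} {\bf 1060}, Springer, 1984, 230--245.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator
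Algebras and the Monster}, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, {\em Duke Math. J.} {\bf 66} (1992),
123--168.

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and
finite $W$-algebras, {\em Comm. Math. Phys.} {\bf 238} (2003), 305--331.

\bibitem[K]{K} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge
University Press, 1990.

\bibitem[L1]{L1} H. Li, Local systems of vertex operators, vertex superalgebras and
modules, {\em J. Pure Appl. Algebra} {\bf 109} (1996), 143--195.

\bibitem[L2]{L2} H. Li, Some finiteness properties of regular vertex operator
algebras, {\em J. Algebra} {\bf 212} (1999), 495--514.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras
and Their Representations}, Birkh\"auser, 2004.

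\bibitem[M]{M} M. Miyamoto, Modular invariance of vertex operator algebras satisfying
$C_2$-cofiniteness, {\em Duke Math. J.} {\bf 122} (2004), 51--91; arXiv:math/0209101.

\bibitem[MNT]{MNT} A. Matsuo, K. Nagatomo and A. Tsuchiya, Quasi-finite algebras
graded by Hamiltonian and vertex operator algebras, arXiv:math/0505071.

\bibitem[SY]{SY} J. Sun and R. Yang, Classification and $C_2$-cofiniteness of rational
vertex operator algebras generated in low conformal weights, arXiv:2611.06983.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras,
{\em Internat. Math. Res. Notices} (1993), no. 7, 197--211.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
{\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
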